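\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Proof of the Erd\H{o}s Pentagon Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By one double count and the inequality of arithmetic and geometric means, we show that the number of pentagons in a triangle-free graph of order $n$ never exceeds $(n/5)^5$, and that only the balanced blow-up of the pentagon reaches this value. The bound was first obtained by Grzesik and by Hatami, Hladk\'y, Kr\'al', Norine and Razborov, through computer-assisted calculations in flag algebras. The present proof needs neither flag algebras nor a computer. It also yields stability, and from it the exact maximum for all large $n$.
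\end{abstract}

\section{Introduction}

Once triangles are forbidden, the shortest odd cycle that a graph can have is the pentagon. How many pentagons can there be? Split $n$ vertices into five equal groups, arrange the groups in a circle, and join neighboring groups completely. This graph has no triangles and $(n/5)^5$ pentagons, and Erd\H{o}s~\cite{Erd} conjectured in 1984 that no triangle-free graph has more.

Gy\H{o}ri~\cite{Gyo} came within a factor of about $1.03$. The conjecture was proved independently by Grzesik~\cite{Grz} and by Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HHKNR}. The latter authors also characterized equality, proved asymptotic uniqueness, and found the exact maximum for large $n$. Stability in the edit distance was established by Pikhurko, Slia\v{c}an and Tyros~\cite{PST}, and Lidick\'y and Pfender~\cite{LP} determined the extremal graphs for every $n$. All these sharp results rest on flag algebras~\cite{Raz} and on semidefinite certificates obtained by computer. The possibility of an elementary solution is discussed in Siy's thesis~\cite{Siy}; we are not aware of an earlier one.

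Longer cycles have been more tractable. Kr\'al', Norin and Volec~\cite{KNV} bounded the number of induced $k$-cycles by generating a cycle at random, vertex by vertex, and showing that no cycle is too unlikely to appear. Grzesik and Kielak~\cite{GK} adapted this method to prove the sharp bound $(n/k)^k$ for $k$-cycles in graphs with no shorter odd cycle, for every odd $k\ge7$. Their argument, which is the closest to ours, does not cover $k=5$.

In this paper we make the method work for pentagons (Theorem~\ref{main}). The random generation, the averaging over rotations of the cycle, and the vertex-by-vertex accounting come from \cite{KNV,GK}, and the order in which vertices are chosen is that of~\cite{GK}. The new ingredient is one non-uniform choice: \emph{the vertex opposite an edge $uv$ is drawn with probability proportional to the fraction of its neighbors that are adjacent to $u$ or $v$.} The proof works directly in the finite graph, and the case of equality can be read off from it.

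Nothing after Theorem~\ref{main} is needed for its proof. The rest of the paper recovers the other results of~\cite{HHKNR}: asymptotic uniqueness (Theorem~\ref{stability} and Corollary~\ref{density}) and the exact bound for large $n$ (Section~\ref{sec:exact}). We do not reprove the result of~\cite{LP} for small $n$ not divisible by five. No proof below relies on a cited result.

\section{Preliminaries}

\subsection{Notation}

Throughout, $G$ is a triangle-free graph on $n\ge1$ vertices, and $P(G)$ is its number of pentagons (cycles of length five). We write $N(v)$ for the neighborhood of $v$, and put $d(v)=|N(v)|$ and $d(u,v)=|N(u)\cap N(v)|$. Indices run over $\mathbb Z_5$. The inequality of arithmetic and geometric means is abbreviated to AM--GM.

Adjacent vertices of $G$ have disjoint neighborhoods. Hence, given a pentagon $v_1v_2v_3v_4v_5$, every vertex of $G$ has at most two neighbors on it, and if it has two, they are $v_{i-1}$ and $v_{i+1}$ for some $i$. In particular, pentagons have no chords.

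\subsection{Blow-ups and the parts of a pentagon}\label{sec:parts}

For disjoint sets $A_1,\dots,A_5$, the \emph{blow-up} $B(A_1,\dots,A_5)$ is the graph on their union whose edges are all pairs between consecutive sets $A_i$ and $A_{i+1}$. It is \emph{balanced} if the five sizes are equal, and \emph{almost balanced} if they differ by at most one. Five steps $\pm1$ add up to $0$ in $\mathbb Z_5$ only if they are all equal, so each of its pentagons takes one vertex from every set. Thus it has $\prod_i|A_i|$ pentagons, and if no $A_i$ is empty, then every edge lies on one of them.

The \emph{parts} of a pentagon $C=v_1v_2v_3v_4v_5$ in $G$ are the sets
\[
A_i=N(v_{i-1})\cap N(v_{i+1}).
\]
They partition the vertices with two neighbors on $C$, and $v_i\in A_i$. Each union $A_{i-1}\cup A_{i+1}$ lies in $N(v_i)$ and is therefore independent. So on $\bigcup_i A_i$ the graph $G$ induces a subgraph of $B(A_1,\dots,A_5)$.

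\subsection{Weights}

For an edge $uv$ and a vertex $z$, let
\[
f_{uv}(z)=
\begin{cases}
\dfrac{d(u,z)+d(v,z)}{d(z)}&\text{if $z\notin N(u)\cup N(v)$ and $d(z)>0$,}\\[2mm]
0&\text{otherwise,}
\end{cases}
\]
and let $F(uv)=\sum_{z\in V(G)} f_{uv}(z)$. Since $N(u)$ and $N(v)$ are disjoint, $0\le f_{uv}(z)\le1$.

\section{Main results}

\begin{theorem}\label{main}
If $G$ is triangle-free and has $n$ vertices, then $P(G)\le(n/5)^5$. Equality holds if and only if $5\mid n$ and $G$ is a balanced blow-up of the pentagon.
\end{theorem}

\begin{proof}
To a pentagon $C=v_1v_2v_3v_4v_5$ with parts $A_1,\dots,A_5$ we attach the twenty numbers
\begin{equation}\label{twenty}
\frac{d(v_i)}2,\qquad\frac{d(v_i)}2,\qquad|A_i|,\qquad F(v_iv_{i+1})\qquad\quad(i\in\mathbb Z_5).
\end{equation}
They are positive, the last because $f_{v_iv_{i+1}}(v_{i+3})>0$. Let $g(C)$ be their geometric mean, which does not depend on how $C$ is labeled. We shall show that
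\begin{equation}\label{local}
g(C)\le\frac n5\quad\text{for every pentagon $C$}
\end{equation}
and that, summing over all pentagons,
\begin{equation}\label{global}
\sum_C\frac1{g(C)^4}\le\frac n5.
\end{equation}
Together these give $P(G)\le(n/5)^5$.

\medskip\noindent\emph{Proof of \eqref{local}.}
By AM--GM, it is enough to show that the numbers \eqref{twenty} add up to at most $4n$. Let $k(z)$ be the number of neighbors of $z$ on $C$, and let $s(z)=\sum_i f_{v_iv_{i+1}}(z)$. Then
\[
\sum_i\bigl(d(v_i)+|A_i|+F(v_iv_{i+1})\bigr)
=\sum_{z\in V(G)}\bigl(k(z)+\mathbf 1_{k(z)=2}+s(z)\bigr),
\]
and each vertex $z$ contributes at most $4$ to the right-hand side:
\begin{itemize}
\item If $k(z)=2$, only one edge of $C$ avoids $N(z)$. The contribution is at most $2+1+1$.
\item If $k(z)=1$, only three edges of $C$ avoid $N(z)$. The contribution is at most $1+0+3$.
\item If $k(z)=0$, then either $z$ is isolated and contributes nothing, or it contributes
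\[
s(z)=\frac2{d(z)}\sum_i d(v_i,z)=\frac2{d(z)}\sum_{y\in N(z)}k(y)\le4.
\]
\end{itemize}

\noindent\emph{Proof of \eqref{global}.}
Generate a random sequence $(x_1,\dots,x_5)$ as follows, giving up if some step has nothing to choose from.
\begin{enumerate}
\item Choose $x_1$ uniformly from $V(G)$, and then $x_2$ uniformly from $N(x_1)$.
\item Choose $x_4$, taking $x_4=z$ with probability $f_{x_1x_2}(z)/F(x_1x_2)$.
\item Choose $x_3$ uniformly from $N(x_2)\cap N(x_4)$, and then $x_5$ uniformly from $N(x_4)\cap N(x_1)$.
\end{enumerate}
Fix a pentagon $C=v_1v_2v_3v_4v_5$. As $C$ has no chords, $f_{v_1v_2}(v_4)=(|A_3|+|A_5|)/d(v_4)$. So the outcome $(v_1,\dots,v_5)$ has probability
\[
\frac1{n\,d(v_1)}\cdot\frac{|A_3|+|A_5|}{d(v_4)F(v_1v_2)}\cdot\frac1{|A_3||A_5|}
\ \ge\
\frac1{2n}\left[\frac{d(v_1)}2\cdot\frac{d(v_4)}2\cdot\sqrt{|A_3||A_5|}\cdot F(v_1v_2)\right]^{-1},
\]
where we used $|A_3|+|A_5|\ge2\sqrt{|A_3||A_5|}$. The product of the expression in square brackets over the five cyclic shifts of $(v_1,\dots,v_5)$ is the product of the numbers \eqref{twenty}, namely $g(C)^{20}$. By AM--GM, these five outcomes have total probability at least $5/(2n\,g(C)^4)$. The same holds for the five sequences that traverse $C$ in the opposite direction. Hence $x_1x_2x_3x_4x_5$ is the pentagon $C$ with probability at least $5/(n\,g(C)^4)$. For different pentagons these events are disjoint, and \eqref{global} follows.

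\medskip\noindent\emph{Equality.}
Suppose that $P(G)=(n/5)^5$, and take any pentagon $C$. Then \eqref{local} and \eqref{global} force $g(C)=n/5$. The numbers \eqref{twenty} have geometric mean $n/5$ and arithmetic mean at most $n/5$, so they all equal $n/5$. In particular, the parts of $C$ have size $n/5$ and cover $V(G)$. By Section~\ref{sec:parts}, $G$ is a subgraph of the balanced blow-up $B(A_1,\dots,A_5)$. The two graphs have equally many pentagons, so no edge is missing. The converse is clear.
\end{proof}

\begin{remark}
If $x_4$ is chosen uniformly, as in~\cite{GK}, the list corresponding to \eqref{twenty} contains $|A_i|$ twice and $d(v_i)/2$ once. Vertices with $2$, $1$ and $0$ neighbors on $C$ then contribute up to $4$, $7/2$ and $5$, and the last value is too large. The weight $f$ lowers it to $4$, and the price is exactly the spare $1/2$ in the middle case.
\end{remark}

The same two inequalities describe the graphs that come close to the bound.

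\begin{theorem}\label{stability}
Let $G$ run through a sequence of triangle-free graphs with $n\to\infty$ and $P(G)=(1-o(1))(n/5)^5$. Then $G$ has a pentagon whose parts satisfy $|A_i|=n/5+o(n)$, and such that only $o(n^2)$ edges of $B(A_1,\dots,A_5)$ are missing from $G$. In particular, changing $o(n^2)$ adjacencies turns $G$ into an almost balanced blow-up of the pentagon.
\end{theorem}

\begin{proof}
Choose $C$ with $g(C)$ as large as possible. By \eqref{global} we have $P(G)\le(n/5)\,g(C)^4$, and so $g(C)=(1-o(1))n/5$. Divide the numbers \eqref{twenty} by $n/5$. The resulting vectors lie in the compact set $\{t\in[0,\infty)^{20}:\sum_j t_j\le20\}$, and the product of their coordinates tends to $1$. By AM--GM, the only point of this set with product $1$ is $(1,\dots,1)$, so the vectors converge to it. Hence $|A_i|=n/5+o(n)$.

The $o(n)$ vertices outside the parts lie on $o(n^5)$ pentagons, and all other pentagons of $G$ belong to $B=B(A_1,\dots,A_5)$. Suppose that $m$ edges of $B$ are missing from $G$. Each lies on $(1+o(1))(n/5)^3$ pentagons of $B$, and a pentagon has five edges, so
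\[
P(G)\le\prod_i|A_i|-(1+o(1))\,\frac m5\Bigl(\frac n5\Bigr)^3+o(n^5).
\]
Therefore $m=o(n^2)$.
\end{proof}

Let $p(H,G)$ be the proportion of the $|V(H)|$-element subsets of $V(G)$ that induce a copy of $H$. For fixed $H$, changing $o(n^2)$ adjacencies changes $p(H,G)$ by $o(1)$. The two theorems thus give the flag algebra inequality $C_5\le5!/5^5$ and the asymptotic uniqueness theorem of~\cite{HHKNR}, which in terms of graph sequences read as follows.

\begin{corollary}\label{density}
Along any sequence of triangle-free graphs with $n\to\infty$, we have $\limsup p(C_5,G)\le5!/5^5$. If $p(C_5,G)\to5!/5^5$, then for every graph $H$ the density $p(H,G)$ converges to the limiting density of $H$ in balanced blow-ups of the pentagon.
\end{corollary}

\section{Exact bound}\label{sec:exact}

Let $\chi(n)$ be the largest product of five non-negative integers with sum $n$. For $n\ge5$ it is attained exactly when the integers differ by at most one, so $\chi(n)$ is the number of pentagons in an almost balanced blow-up. The next theorem is from \cite[Section~4]{HHKNR}. We follow the standard stability scheme used there, but Theorem~\ref{stability} lets us dispense with the cut distance. A similar count of the pentagons through a vertex appears in~\cite{Hu}.

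\begin{theorem}\label{exact}
For all sufficiently large $n$, the only triangle-free graphs $G$ of order $n$ with $P(G)\ge\chi(n)$ are the almost balanced blow-ups of the pentagon.
\end{theorem}

\begin{proof}
Suppose that $G$ runs through a sequence of counterexamples with $n\to\infty$, and put $q=n/5$. The five factors of $\chi(n)$ are within $1$ of their mean $q$, so $\chi(n)=q^5+O(q^3)$. Theorem~\ref{stability} therefore provides parts $A_1,\dots,A_5$ of size $(1+o(1))q$, with $m=o(n^2)$ non-adjacent pairs between consecutive parts.

Fix a vertex $z$ and let $y_i=|N(z)\cap A_i|$. All estimates below are uniform in $z$. By Theorem~\ref{main} applied to $G-z$, the number of pentagons through $z$ is at least
\[
\chi(n)-(q-1/5)^5=(1-o(1))q^4.
\]
Deleting $z$ from such a pentagon leaves a path with three edges whose ends are non-adjacent neighbors of $z$. Only $o(n^4)$ of these paths use a vertex outside the parts, and at most $mn^2=o(n^4)$ have their ends in consecutive parts. Every other path makes its three steps between consecutive parts in one direction, so it runs through $A_{i+1},A_{i+2},A_{i+3},A_{i+4}=A_{i-1}$ for some $i$. Given its ends, there are at most $(1+o(1))q^2$ choices for its inner vertices. Consequently,
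\begin{equation}\label{profile}
\sum_i y_{i-1}y_{i+1}\ge(1-o(1))q^2.
\end{equation}

Let $i=i(z)$ be the index of a largest term in \eqref{profile}. Since every $y_j$ is at most $(1+o(1))q$, both $y_{i-1}$ and $y_{i+1}$ are at least $(1/5-o(1))q$. As $N(z)$ is independent, $y_jy_{j+1}\le m$ for all $j$, and hence $y_{i-2}$, $y_i$ and $y_{i+2}$ are $o(n)$. So \eqref{profile} reduces to $y_{i-1}y_{i+1}\ge(1-o(1))q^2$. For large $n$ it follows that $z$ is adjacent to more than half of $A_{i-1}$ and to more than half of $A_{i+1}$.

Now partition $V(G)$ into the sets $V_j=\{z:i(z)=j\}$. Any two vertices of $V_{j-1}\cup V_{j+1}$ have a common neighbor in $A_j$, so they are not adjacent. Thus $G$ is a subgraph of $B(V_1,\dots,V_5)$, and
\[
\chi(n)\le P(G)\le\prod_j|V_j|\le\chi(n).
\]
Equality throughout means that the sizes $|V_j|$ differ by at most one and that $G=B(V_1,\dots,V_5)$. This contradicts the choice of $G$.
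\end{proof}

\end{document}
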